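\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\bar\alpha}
\newcommand{\col}{\mathsf c}
\newcommand{\sr}{\mathsf s}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Disc}{\operatorname{Disc}}

\title{Counting Populations of Solutions\\ to Cyclotomic Bethe Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

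\begin{abstract}
We count the populations of solutions to the cyclotomic Bethe equations of any symmetrizable Kac--Moody algebra with any diagram automorphism. For every position of the marked points, their number, with multiplicities, is a branching multiplicity for the folded Kac--Moody algebra. If the automorphism is an involution and the marked points are real, every population is real and has multiplicity one. For automorphisms of order three, multiplicities can exceed one for all positions of the points. The method is to degenerate the closure of the graph of the differential of the master function.
\end{abstract}

\section{Introduction}

Fix a symmetrizable Kac--Moody algebra $\g$, a diagram automorphism $\sigma$ with $\sigma^M=1$, and a primitive $M$th root of unity $\omega$. Place dominant integral weights $\Lambda_1,\dots,\Lambda_N$ at points $z_1,\dots,z_N\in\C^\times$ with distinct $M$th powers, and a $\sigma$-invariant weight $\Lambda_0$ at the origin. The \emph{cyclotomic Bethe equations} \cite{ViY,VY} for variables $t_1,\dots,t_m$ of colours $\col(1),\dots,\col(m)$ read
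\begin{gather}
\sum_{k=0}^{M-1}\Bigg(\sum_{a=1}^N\frac{(\alpha_{\col(j)},\sigma^k\Lambda_a)}{t_j-\omega^kz_a}
-\sum_{l\ne j}\frac{(\alpha_{\col(j)},\sigma^k\alpha_{\col(l)})}{t_j-\omega^kt_l}\Bigg)
+\frac1{t_j}\Big(\alpha_{\col(j)},\Lambda_0-\frac12\sum_{k=1}^{M-1}\sigma^k\alpha_{\col(j)}\Big)=0.\label{be}
\end{gather}
Their solutions come in families, called \emph{populations}, which were constructed in \cite{ScV,MV1} for $M=1$ and by Varchenko and Young \cite{VY} in the cyclotomic case. One expects a population for each eigenvector of the corresponding Gaudin model. The basic question is therefore how many populations there are.

For $M=1$, Mukhin and Varchenko \cite{MV1} conjectured that for generic $z_a$ the number of populations with a given weight at infinity is a tensor product multiplicity. For $\mathfrak{sl}_2$ this is in \cite{ScV}, for $\mathfrak{sl}_n$ it follows from \cite{MTV}, and in all finite types from \cite{Fr,Ry}. The last two proofs rest on higher Gaudin Hamiltonians and on differential operators or opers. For Kac--Moody algebras the case of zero weights was settled in \cite{MV3}. In the cyclotomic case and in finite types, the geometry of a single population was studied in \cite{VY,LV} and the Bethe vectors in \cite{VY2}.

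In this paper we answer the question for all $\g$ and $\sigma$. Put $\lambda=(\Lambda_0+\rho)/M$ and $\nu=(\Lambda_\infty+\rho)/M$, where $\Lambda_\infty$ is the dominant weight at infinity of a population. Under the integrality conditions on $\Lambda_0$ that make generation of solutions possible, we prove that
\begin{gather*}
\#\{\text{populations of weight }\nu\}
=\big[L^\sigma(\lambda-\rho^\sigma)\otimes L(\Lambda_1)\otimes\dots\otimes L(\Lambda_N):L^\sigma(\nu-\rho^\sigma)\big].
\end{gather*}
Here $L^\sigma$ denotes an irreducible module over the folded algebra, and populations are counted with an intersection multiplicity. For $M\le2$ and real $z_a$ we prove that all populations are real and all multiplicities equal one. See Theorem~\ref{main}. The case $M=1$ is the conjecture of~\cite{MV1}.

Two qualifications are needed. First, for $M\ge3$ the multiplicities cannot be omitted, even for generic $z_a$ (Remark~\ref{three}). Second, the member of least degree in a population may have colliding roots, already for $\mathfrak{sl}_3$ \cite{MV2}. We therefore work with all limits of solutions of slightly perturbed equations. If no two nodes in a $\sigma$-orbit are joined by an edge, we prove that every population of such limits contains a genuine solution of~\eqref{be}, so that our populations are exactly those of~\cite{VY}. For the other automorphisms we do not prove this, and the count includes any populations that consist only of limits.

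Let us describe the method. The equations \eqref{be} say that $d\Phi=0$ for a master function $\Phi$. In Section~\ref{s2} we introduce the closure $\Gamma$ of the graph of $d\Phi$ in a cotangent bundle. In Section~\ref{s3} we extend the generation procedure to $\Gamma$ and deduce that $\Gamma$ is smooth. In Section~\ref{s4} we compute the limit of $\Gamma$ when the weight at the origin is specialized, and when the marked points tend to the origin. The two limits behave like the composition series of a Verma module and the decomposition of a tensor product. Together they determine the intersection numbers of $\Gamma$ with the zero section. Limits of this kind are familiar from the theory of characteristic cycles \cite{Gi}. The Euler vector field plays the role that the Casimir operator has in Kac's proof of the character formula; compare~\cite{MV3}.

Section~\ref{s5} treats involutions. As in \cite{MTV}, reality comes from a positive form. We prove the positivity by carrying the argument of Kac and Peterson \cite[Section~11.7]{Kac} over to the cyclotomic arrangement of hyperplanes.

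\section{Master functions and their graphs}\label{s2}

\subsection{Kac--Moody algebras and folding}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, with $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ and $(\alpha_i,\alpha_j)=d_ia_{ij}$, $d_i>0$. We choose the action of $\sigma$ on $\h^*$, the form and $\rho$ so that $\sigma^M=1$ and $\sigma$ preserves the form and~$\rho$. Let $\fa=(\h^*)^\sigma$, and let $\bar\mu=M^{-1}\sum_k\sigma^k\mu$ be the projection of $\mu\in\h^*$ to $\fa$. A bar over a formal character means that $e^\mu$ is replaced by $e^{\bar\mu}$.

Let $I_\sigma\subset I$ be a set of orbit representatives and $M_i$ the length of the orbit of $i$. Put
\begin{gather*}
k_i=M/M_i,\qquad L_i=1-\sum_{k=1}^{M_i-1}a_{\sigma^ki,i},\qquad \bar Q_+=\bigoplus_{i\in I_\sigma}\Z_{\ge0}\ba_i .
\end{gather*}
Then $(\ba_i,\ba_i)=d_i(3-L_i)/M_i$, and $(\ba_i,\ba_j)\le0$ for distinct $i,j\in I_\sigma$. Call $i\in I_\sigma$ \emph{real} if $L_i\le2$. The linking condition of \cite{VY} says that all nodes are real; we do not assume it. For real $i$ and $\mu\in\fa$ set
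\begin{gather*}
\mu_i=\frac{2(\mu,\ba_i)}{(\ba_i,\ba_i)}=L_iM_i\langle\mu,\alpha_i^\vee\rangle,\qquad \sr_i\mu=\mu-\mu_i\ba_i .
\end{gather*}
The reflection $\sr_i$ is the restriction to $\fa$ of the longest element of the Weyl group of the orbit of~$i$. Let $W^\sigma$ be the group generated by the $\sr_i$. It is the Weyl group of the \emph{folded algebra}, the Kac--Moody algebra with Cartan subalgebra $\h^\sigma$ and simple roots $\ba_i$, $i$ real. This algebra acts on integrable $\g$-modules through the orbit sums of Chevalley generators. Fix $\rho^\sigma\in\fa$ with $\rho^\sigma_i=1$ for all real~$i$.

\begin{defn}
A weight $\lambda\in\fa$ is \emph{admissible} if $(\lambda,\ba_i)$ is a positive real number for all $i\in I_\sigma$, $\lambda_i$ is an integer whenever $L_i=1$, and $\lambda_i$ is an odd integer whenever $L_i=2$.
\end{defn}

For $\lambda=(\Lambda_0+\rho)/M$ and $L_i=1$ these are the conditions of \cite[Section~4.1]{VY}. For $L_i=2$ and $M_i=M$ we get the half-integrality used in \cite[Section~4.5]{VY}. For $L_i=2$ and $M_i<M$ it is the same half-integrality, in the variable $x^{k_i}$.

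If $\lambda$ is admissible, $\Lambda$ is dominant integral and $\beta\in\bar Q_+$, then $\nu=\lambda+\bar\Lambda-\beta$ is admissible if and only if $\nu_i>0$ for all real $i$. The other conditions are automatic.

For admissible $\lambda$ let $B_\lambda=\sum_{w\in W^\sigma}(-1)^{\ell(w)}e^{w\lambda}$. Since the series $\overline{\ch L(\Lambda_a)}$ are $W^\sigma$-invariant, there is a unique expansion
\begin{gather}
B_\lambda\prod_{a=1}^N\overline{\ch L(\Lambda_a)}=\sum_{\nu\text{ admissible}}n_\nu B_\nu .\label{branch}
\end{gather}
By the Weyl--Kac formula and complete reducibility \cite[Chapter~10]{Kac}, $n_\nu$ is the multiplicity displayed in the introduction.

For $\lambda\in\fa$ and $\gamma\in\bar Q_+$ put
\begin{gather*}
q_\lambda(\gamma)=\tfrac M2\big((\lambda,\lambda)-(\lambda-\gamma,\lambda-\gamma)\big)=\tfrac M2(\gamma,2\lambda-\gamma).
\end{gather*}

\begin{lem}\label{cas}
If $\lambda$ is admissible, $\gamma\neq0$ and $q_\lambda(\gamma)\le0$, then $(\lambda-\gamma)_i<0$ for some real $i$ in the support of~$\gamma$.
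\end{lem}

\begin{proof}
Some $i$ in the support has $(\ba_i,2\lambda-\gamma)\le0$, hence $(\ba_i,\lambda-\gamma)<0$. Then $(\ba_i,\gamma)>0$, which forces $(\ba_i,\ba_i)>0$.
\end{proof}

\subsection{The cyclotomic master function}

Let $\lambda\in\fa$ and $\beta=\sum m_i\ba_i\in\bar Q_+$. Take $m=\sum m_i$ variables, $m_i$ of them of colour $i\in I_\sigma$. Up to terms independent of $\bm t$, the master function of \cite{VY} with $\Lambda_0=M\lambda-\rho$ is
\begin{align*}
\Phi={}&\sum_{j<l}\sum_{k=0}^{M-1}(\alpha_{\col(j)},\sigma^k\alpha_{\col(l)})\log(t_j-\omega^kt_l)\\
&-\sum_{j,a}\sum_{k=0}^{M-1}(\alpha_{\col(j)},\sigma^k\Lambda_a)\log(t_j-\omega^kz_a)-\sum_jq_\lambda(\ba_{\col(j)})\log t_j .
\end{align*}
The coefficients are the \emph{weights} of the corresponding hyperplanes. For $N=0$ they add up to $-q_\lambda(\beta)$. The \emph{marked points} are $0$ and the $\omega^kz_a$. We call $\bm t$ \emph{ordinary} if it lies on none of the hyperplanes, including those of weight zero.

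The form $d\Phi$ is invariant under $G=\prod_iS_{m_i}\ltimes(\Z/k_i\Z)^{m_i}$. A point $\bm y$ of $\cC_\beta=\C^m/G$ is a tuple of monic polynomials
\begin{gather*}
y_i(x)=p_i(x^{k_i}),\qquad p_i(s)=\prod_{\col(j)=i}(s-t_j^{k_i}),\qquad i\in I_\sigma .
\end{gather*}
We extend it to all $i\in I$ by requiring $y_{\sigma i}(\omega x)$ to be proportional to $y_i(x)$. The first $m_i$ power sums of the roots of each $p_i$ are coordinates on $\cC_\beta\cong\C^m$. We write $\xi$ for the dual coordinates on the fibres of $T^*\cC_\beta$. The point $\bm y=0$ is the tuple with all roots at the origin.

Put $\kappa=\lambda+\sum_a\bar\Lambda_a$. The \emph{weight} of $\bm y\in\cC_\beta$ is $\kappa-\beta=(\Lambda_\infty+\rho)/M$.

\subsection{The closure of the graph}

Let $\Gamma_\beta\subset T^*\cC_\beta$ be the closure of the graph of $d\Phi$ over the ordinary points. It is an irreducible variety of dimension $m$. It is the graph of $d\Phi$ wherever $\Phi$ is holomorphic. For $N=0$ we denote it by $\Gamma_\beta(\lambda)$.

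\begin{lem}\label{fact}
Near the fibre over any $\bm y$, the variety $\Gamma_\beta$ is a product of local factors, translated by the differential of a holomorphic function on the base. The roots of $\bm y$ at the origin give a factor $\Gamma_\gamma(\lambda)$ near the fibre over $0$. The roots in an orbit $\omega^\Z p$, $p\ne0$, give a factor of the same kind for $\sigma=\mathrm{id}$, $M=1$, with admissible weight $\Lambda_a+\rho$ if $p=z_a$ and $\rho$ if $p$ is unmarked.
\end{lem}

\begin{proof}
Replace each variable $t$ of colour $i$ near $\omega^kp$ by the variable $\omega^{-k}t-p$ of colour $\sigma^{-k}i$. This identifies a neighbourhood of $\bm y$ with a product. The terms of $\Phi$ which are singular at $\bm y$ become the master functions of the factors.
\end{proof}

Let $v(x)$ be a polynomial with $v(\omega x)=\omega v(x)$ which vanishes at the marked points. The vector field $\hat v=\sum_jv(t_j)\partial_{t_j}$ descends to $\cC_\beta$ and is tangent to all our hyperplanes. So $\hat v\Phi$ is a polynomial in $\bm t$ of degree less than $\deg v$, and
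\begin{gather}
\xi(\hat v)=\hat v\Phi\qquad\text{on }\Gamma_\beta .\label{ward}
\end{gather}
For $N=0$ and $v=x$ this says
\begin{gather}
\xi\Big(\sum t_j\partial_{t_j}\Big)=-q_\lambda(\beta)\qquad\text{on }\Gamma_\beta(\lambda).\label{euler}
\end{gather}
In particular $q_\lambda(\beta)=0$ if $\Gamma_\beta(\lambda)$ meets the fibre over $0$ or the zero section.

\section{Generation and populations}\label{s3}

In this section $\lambda$ is admissible.

\subsection{Elementary generation with a potential}

Let $D$ be a closed disc centred at $0$. A \emph{potential} is a tuple $V=(V_i)_{i\in I}$ of functions, holomorphic inside $D$ and continuous on $D$, with $V_{\sigma i}(\omega x)=V_i(x)$. We take potentials modulo constants. A potential defines the function $\sum_jV_{\col(j)}(t_j)$ on $\cC_\beta$, also denoted by $V$. Call $(\bm y,V)$ a \emph{solution} if the roots of $\bm y$ are inside $D$ and $(\bm y,-dV)\in\Gamma_\beta$. Every point of $\Gamma_\beta$ has this form, with $V_i$ the polynomial in $x^{k_i}$ of degree at most $m_i$ whose coefficients are the coordinates of~$-\xi$.

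For $i\in I$ consider the one-form
\begin{gather*}
\varpi_i=x^{\langle\Lambda_0,\alpha_i^\vee\rangle}e^{-V_i/d_i}\prod_{a,k}(x-\omega^kz_a)^{\langle\sigma^k\Lambda_a,\alpha_i^\vee\rangle}\prod_{l\in I}y_l^{-a_{il}}\,dx .
\end{gather*}
For ordinary $\bm y$, the equations $d(\Phi+V)=0$ say that each $\varpi_i$ has no residue at the roots of $y_i$. This is the computation in \cite[Section~4.3]{VY}.

Let $i$ be real and $s=x^{k_i}$. Then $\varpi_i$ is $s^{\lambda_i/L_i-1}ds$ times a meromorphic function of $s$. We look for a meromorphic function $R(s)$ as follows.
\begin{itemize}\itemsep=0pt
\item If $L_i=1$, we require $dR=\varpi_i$.
\item If $L_i=2$, we require $dR=\check u\,du$, where $du=\varpi_i$, $u=s^{1/2}f(s)$ with $f$ meromorphic, and $\check u=s^{1/2}f(-s)$.
\end{itemize}
In the second case the neighbour $\bar\imath$ of $i$ in its orbit has $y_{\bar\imath}\propto p_i(-s)$ and $\varpi_{\bar\imath}\propto d\check u$.

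\begin{lem}\label{gen}
Let $(\bm y,V)$ be a solution and $i$ a real node.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The function $R$ exists, and $p_iR$ is holomorphic. We call $\operatorname{span}(p_i,p_iR)$ the $i$th \emph{pencil}.
\item[\rm(ii)] Let $\tilde p_ie^g$ be a member of the pencil without zeros on $\partial D$, where the monic polynomial $\tilde p_i$ carries its zeros. Replace $p_i$ by $\tilde p_i$, and $V_j$ by $V_j+d_j\sum_la_{jl}g_l$, where $l$ runs over the orbit of $i$, $g_i=g$ and $g_{\sigma l}(\omega x)=g_l(x)$. The result is a solution, whose $i$th pencil is $e^{-g}$ times the original one.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $\bm y$ is ordinary. Away from the origin, the poles of $\varpi_i$ are double poles without residue at the roots of $p_i$. This gives (i) for $L_i=1$, and the existence of $u$ for $L_i=2$. In the latter case $\check u\,du$ is regular at the origin. It is regular at the roots of $y_{\bar\imath}$, where $du$ vanishes. It has no residue at the roots of $p_i$, because $d\check u$ vanishes there. This gives~(i).

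For (ii) take the member $p_iR$ with a generic constant of integration. If $L_i=1$, the new form $\varpi_i$ is proportional to $d(1/R)$. If $L_i=2$, put $\check R(s)=R(-s)$. Then $d\check R=-u\,d\check u$. Hence $R-\check R=u\check u$, both sides being odd with the same derivative. The new form $\varpi_i$ is proportional to
\begin{gather*}
\check R\,du/R^2=d(u/R),\qquad\text{and}\qquad (\check u/\check R)\,d(u/R)=-d(1/R).
\end{gather*}
In both cases the new $\varpi_i$ has no residues and the new pencil is as stated.

The new roots are simple, and avoid the marked points and the roots with colours in other orbits. For $L_i=2$ they also avoid the new roots of colour $\bar\imath$, since $R=\check R$ only at the zeros of $u\check u$. So $\Phi$ is holomorphic at the new tuple.

For $j$ outside the orbit, $\varpi_j$ is multiplied by $\prod_lR_l^{-a_{jl}}$, where the $R_l$ are the rotated copies of $R$. If $a_{jl}\ne0$ then $\varpi_l$, and with it $dR_l$, vanishes at the roots of $y_j$. So the residues there remain zero, and the new pair is a solution.

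An arbitrary solution is a limit of ordinary ones, with $V$ changed by small polynomials. The functions $R$, suitably normalized, converge on $\partial D$. Hence the functions $p_iR$ converge on $D$, and likewise the functions $p_if$. Both statements pass to the limit, for all members of the pencil, since the varieties $\Gamma$ are closed.
\end{proof}

For $V=0$ the pencil consists of polynomials, and Lemma~\ref{gen} is the cyclotomic generation procedure of \cite[Section~4]{VY}.

\subsection{Local structure of the graph}

Let $d\bm y$ be the coordinate volume form on $\cC_\beta$, and $\Disc$ the product of the discriminants of the~$p_i$.

\begin{prop}\label{smooth}
The variety $\Gamma_\beta$ is smooth, and $d\bm y/\Disc$ extends to a nowhere vanishing holomorphic form on it.
\end{prop}

\begin{proof}
By Lemma~\ref{fact} it suffices to consider $\Gamma_\gamma(\lambda)$ near a point over $0$. We use induction on the height of $\gamma$. If $\gamma\ne0$, then \eqref{euler} and Lemma~\ref{cas} give a real $i$ with $n=-(\lambda-\gamma)_i>0$. At our point $R$ has a pole of order $n$, so $p_iR$ vanishes to order $m_i-n$. Take $D$ so small that it has no other zeros, and put $\gamma'=\gamma-n\ba_i$.

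Let $\cP_\gamma$ be the space of solutions together with a member of the $i$th pencil, up to a scalar. Locally it is the product of $\Gamma_\gamma(\lambda)$ and a Banach space. Exchanging $p_i$ with the chosen member as in Lemma~\ref{gen}(ii) gives mutually inverse maps between germs of $\cP_\gamma$ and $\cP_{\gamma'}$. They are holomorphic, being given by integrals over $\partial D$. By induction $\cP_{\gamma'}$ is a manifold. So our germ of $\Gamma_\gamma(\lambda)$ is a holomorphic retract of a manifold, and is smooth~\cite{Ca}.

It remains to compare the orders of $d\bm y$ and $\Disc$ along a divisor $E$ of non-ordinary points. At a general point of $E$ only one factor of Lemma~\ref{fact} is involved, and $E$ is the locus where all roots of that factor sit at one point $p$. Here $p$ is fixed, or else $M=1$, $\lambda=\rho$, there are at least two roots, and $p$ is free to move.

In $\cP_{\gamma'}$ this locus is given by two conditions. All the remaining roots sit at $p$, and the chosen member is the one of highest order at $p$. The second condition has codimension one, so the first must be vacuous. Thus $\gamma'=0$ if $p$ is fixed, and $\gamma'=\alpha_j$ with $j\neq i$ if $p$ is free.

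Centre $s$ at $p$. The chosen member is $s^nU(s)+\epsilon$, where $U$ is a unit and $\epsilon=0$ defines $E$. Hence
\begin{gather*}
p_i(s)=s^n+\epsilon\,\big(U^{-1}\bmod s^n\big)+O(\epsilon^2).
\end{gather*}
The coefficients of $U/U(0)$ depend on those of the potential of colour $i$ in a triangular and invertible way. This is clear for $L_i=1$. For $L_i=2$ the $k$th diagonal entry contains the additional factor $1+(-1)^kn/(n+2k)\ne0$. Therefore $\Gamma_\gamma(\lambda)$ is locally isomorphic to the blow-up of the locus $p_i=s^n$, of codimension $n$. So $d\bm y$ vanishes to order $n-1$ along $E$. So does $\Disc$, since $U(0)\ne0$.
\end{proof}

\subsection{Definition of populations and the main theorem}

Let $\cY$ be the set of tuples $\bm y$, of all degrees, such that $(\bm y,0)\in\Gamma_\beta$. Let $\cY_\nu$ be the set of those of weight $\nu$. All solutions of \eqref{be} belong to $\cY$, and by Lemma~\ref{gen} the set $\cY$ is stable under generation. A \emph{population} is a class of the resulting equivalence relation on $\cY$.

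We shall see that $\cY_\nu$ is finite for admissible $\nu$, and that each population has exactly one member $\bm y$ of admissible weight. The \emph{weight} of the population is the weight of $\bm y$. Its \emph{multiplicity} is the intersection multiplicity of $\Gamma_\beta$ with the zero section at $(\bm y,0)$. If $\bm y$ solves \eqref{be}, this is the Milnor number of $\Phi$.

\begin{thm}\label{main}
Let $\lambda$ and $\nu$ be admissible, and let $n_\nu$ be given by \eqref{branch}.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] For all $z_1,\dots,z_N$, the multiplicities of the populations of weight $\nu$ add up to $n_\nu$.
\item[\rm(ii)] A population containing a solution of \eqref{be} is the Zariski closure of the set of solutions generated from it. If $L_i=1$ for all $i$, then every population contains a solution of~\eqref{be}.
\item[\rm(iii)] If $M\le2$ and the $z_a$ are real, then every population is stable under complex conjugation and has multiplicity one. For such $z_a$, and for generic complex $z_a$, there are exactly $n_\nu$ populations of weight~$\nu$.
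\end{enumerate}
\end{thm}

\begin{rem}\label{three}
Part (iii) fails for $M=3$. Let $\sigma$ permute the factors of $\g=\mathfrak{sl}_2^{\oplus3}$ cyclically, and take $\Lambda_0=0$, $N=1$, $\Lambda_1=\rho$, $m=1$. Then $\Phi=-\log(t^3-z_1^3)$. For every $z_1$ there is one population, of multiplicity two. Correspondingly, $\C^2$ occurs twice in $(\C^2)^{\otimes3}$.
\end{rem}

\section{Degenerations and the number of populations}\label{s4}

We use conservation of number in the following form. Suppose that a family of $m$-dimensional cycles in $T^*\cC_\beta$ meets a family of sections in finite sets, which stay in a compact part of the region considered. Then the total intersection number is constant \cite[Chapters~10,~11]{Fu}.

\subsection{Limits of the graph}

Let $\lambda,\eta\in\fa$ be arbitrary. Let $\Gamma_\beta^\epsilon$ be defined by the weight $\lambda+\epsilon\eta$ and the points $\epsilon z_a$. Let $Z_\beta$ be its limit cycle as $\epsilon\to0$. Denote by $\mu_\gamma\ge0$ the multiplicity of the fibre $T_0^*\cC_\gamma$ in $Z_\gamma$, so that $\mu_0=1$.

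Adding roots at the origin embeds $\cC_{\beta-\gamma}$ in $\cC_\beta$. For $X\subset T^*\cC_{\beta-\gamma}$, let $\iota_\gamma X$ be the set of covectors on $\cC_\beta$ whose restriction to $\cC_{\beta-\gamma}$ lies in~$X$.

\begin{lem}\label{limit}
We have $Z_\beta=\sum_{\gamma\le\beta}\mu_\gamma\,\iota_\gamma\Gamma_{\beta-\gamma}(\kappa-\gamma)$.
\end{lem}

\begin{proof}
Consider a component of $Z_\beta$, and let $\gamma$ record the roots at the origin at its general point. Near that point $\cC_\beta\cong\cC_\gamma\times\cC_{\beta-\gamma}$, with coordinates $(\bm y',\bm y'')$. Up to a constant, the master function is a sum of three terms. The first is the master function of $\bm y'$, with parameter $\epsilon$. The second is the master function of $\bm y''$ with $N=0$ and weight $\kappa-\gamma$. The third is a function $h$, holomorphic in $(\epsilon,\bm y',\bm y'')$, which vanishes for $\epsilon=0$, $\bm y'=0$.

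So $Z_\beta$ is locally the translate of $Z_\gamma\times\Gamma_{\beta-\gamma}(\kappa-\gamma)$ by $dh|_{\epsilon=0}$. Our component lies over $\bm y'=0$. For dimension reasons, the only possible component of $Z_\gamma$ over $0$ is the whole fibre. The lemma follows.
\end{proof}

\subsection{Collision of the marked points}

\begin{prop}\label{coll}
Let $\lambda$ be admissible and $\eta=0$, and put $\nu=\kappa-\gamma$. If $\nu$ is not admissible, then $\mu_\gamma=0$. If $\nu$ is admissible, then $\cY_\nu$ is finite and $\mu_\gamma$ is the intersection number of $\Gamma_\gamma$ with the zero section.
\end{prop}

\begin{proof}
Suppose $\mu_\gamma>0$ and $\nu_i=-n\le0$ for a real $i$. Then $i$ is in the support of $\gamma$. By Lemma~\ref{gen}, at every point of $\Gamma_\gamma^\epsilon$ the form $\varpi_i$ (for $L_i=1$) or $\check u\,du$ (for $L_i=2$) has zero integral over a circle enclosing all roots. This persists at the points $(0,\xi)$ of the limit. Choose $\xi$ so that $V_i=-d_is$. Then $\varpi_i\propto s^{-n/L_i-1}e^sds$. For $L_i=1$ its residue is $1/n!$. For $L_i=2$ the number $n$ is odd, and the residue of $\check u\,du$ is
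\begin{gather*}
\sum_{k=0}^n\frac{(-1)^k}{k!\,(n-k)!\,(k-n/2)}=\prod_{k=0}^n\frac1{k-n/2}.
\end{gather*}
Neither vanishes, which proves the first claim.

Now let $\nu$ be admissible. Dilation of the $t_j$ by $\epsilon$ maps $\Gamma_\gamma$ to $\Gamma_\gamma^\epsilon$. It acts on the coordinates of $\bm y$ with positive weights $w$, and on those of $\xi$ with weights $-w$. Let $r(\bm y)=\max|t_j|$. We claim that there is no sequence in $\Gamma_\gamma$ with
\begin{gather}
r(\bm y)\to\infty,\qquad r(\bm y)^w\xi\to0.\label{escape}
\end{gather}
Indeed, after dilation by $1/r(\bm y)$ a subsequence would converge to a point $(\bm y,0)$ of $Z_\gamma$ with $\bm y\ne0$. By Lemma~\ref{limit}, $\Gamma_{\gamma-\gamma'}(\kappa-\gamma')$ would meet the zero section for some $\gamma'<\gamma$ with $\mu_{\gamma'}>0$. The weight $\kappa-\gamma'$ is admissible by the first part. So \eqref{euler} and Lemma~\ref{cas} would give $\nu_i<0$ for some $i$, a contradiction.

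Taking $\xi=0$, we see that the affine variety $\cY_\nu$ is bounded, hence finite. For generic $\xi^0$, the number $\mu_\gamma$ counts the points of $\Gamma_\gamma^\epsilon\cap\{\xi=\xi^0\}$ that tend to $(0,\xi^0)$. These correspond to the points of $\Gamma_\gamma\cap\{\xi=\epsilon^w\xi^0\}$ with $\epsilon r(\bm y)\to0$. Since \eqref{escape} is impossible, they are precisely the points that converge to $\cY_\nu$.
\end{proof}

\subsection{Formal characters}

Let $\Psi=\sum_jt_j^M$ and $r\ge1$. We intersect $\Gamma_\beta$ with the section $\xi=-r\,d\Psi$. Apply \eqref{ward} to
\begin{gather*}
v=x^{1+Mk}\prod_a(x^M-z_a^M),\qquad k=0,\dots,m-1 .
\end{gather*}
After division by $-Mr$ we get polynomial equations with leading terms $\sum_jt_j^{M(N+k+1)}$. By the Vandermonde determinant, these terms have no common zero except $\bm t=0$. Hence the intersection is finite, and $\bm y$ is bounded on it uniformly for $r\ge1$ and bounded $\lambda$, $z_a$. Let $X_\beta$ be the intersection number, which does not depend on $r$, and put
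\begin{gather*}
X(\lambda;\Lambda_1,\dots,\Lambda_N)=\sum_{\beta\in\bar Q_+}X_\beta\,e^{\kappa-\beta}.
\end{gather*}
For $N=0$ write $X(\lambda)$. For $\sigma=\mathrm{id}$, $M=1$ put $K_\Lambda=e^{-\rho}X(\Lambda+\rho)$. We have $K_0=1$, because in that case $\sum\partial_{t_j}$ annihilates $\Phi$ but takes the value $m$ on $\Psi$.

\begin{lem}\label{prod}
We have $X(\lambda;\Lambda_1,\dots,\Lambda_N)=X(\lambda)\prod_a\overline{K_{\Lambda_a}}$.
\end{lem}

\begin{proof}
Let $r\to\infty$. By \eqref{ward}, a limit of intersection points satisfies $\sum_jv(t_j)t_j^{M-1}=0$ for all $v$. So all its roots are marked points. There are finitely many such tuples. Take a small neighbourhood of one of them, and write $\Gamma_\beta$ there as a product translated by $dh$, as in Lemma~\ref{fact}.

Deform $h$ linearly to zero, and deform the function $x^M$ near each $z_a$ linearly to its linear part. For large $r$ no intersection point reaches the boundary of the neighbourhood. This follows from \eqref{ward} for the separate factors, since $dh/r\to0$ and the deformed functions have no critical points near $z_a$. At the end the intersection is a product of those defining $X(\lambda)$ and the $K_{\Lambda_a}$, up to dilations. Summing over the neighbourhoods gives the formula.
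\end{proof}

By Lemma~\ref{limit} and conservation of number, the series $X$ of the general member of the family $\Gamma^\epsilon$ is $\sum_\gamma\mu_\gamma X(\kappa-\gamma)$. We use this twice.

First let $N=0$. Each $X_\beta$ takes a constant value $P_\beta$ on a nonempty Zariski open subset of $\fa$. Put $P=\sum P_\beta e^{-\beta}$ and $A_\lambda=X(\lambda)/P$. For any $\lambda$ and very general $\eta$ we get
\begin{gather}
e^\lambda=\sum_\gamma\mu_\gamma A_{\lambda-\gamma}.\label{verma}
\end{gather}
By \eqref{euler}, $\mu_\gamma=0$ unless $q_\lambda(\gamma)=0$. Induction on height now gives
\begin{gather}
\text{$e^{\lambda-\beta}$ occurs in $A_\lambda$ only if $q_\lambda(\beta)=0$.}\label{sphere}
\end{gather}

Second, let $\lambda$ be admissible and $\eta=0$. Let $n'_\nu$ be the sum of the multiplicities of the points of $\cY_\nu$. Proposition~\ref{coll} and Lemma~\ref{prod} give
\begin{gather}
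A_\lambda\prod_{a=1}^N\overline{K_{\Lambda_a}}=\sum_{\nu\text{ admissible}}n'_\nu A_\nu .\label{fusion}
\end{gather}

\begin{prop}\label{AB}
For admissible $\lambda$ we have $A_\lambda=B_\lambda$. Moreover $K_\Lambda=\ch L(\Lambda)$ and $n'_\nu=n_\nu$.
\end{prop}

\begin{proof}
We run the argument first for $\sigma=\mathrm{id}$, $M=1$. There $K_\Lambda=A_{\Lambda+\rho}/A_\rho$, because $K_0=1$, so the equality $A=B$ implies $K_\Lambda=\ch L(\Lambda)$. We then run it for general $\sigma$ and $M$. The equality $n'_\nu=n_\nu$ will follow by comparing \eqref{branch} and \eqref{fusion}.

Suppose $A\neq B$. Choose $\beta$ of least height such that the coefficient $b(\lambda)$ of $e^{\lambda-\beta}$ in $A_\lambda-B_\lambda$ is nonzero for some admissible $\lambda$. By \eqref{sphere}, $b(\lambda)=0$ unless $q_\lambda(\beta)=0$. Compare \eqref{branch} and \eqref{fusion} for $N=1$, $\Lambda_1=\Lambda$. The numbers $n'$ and $n$ agree at all depths of smaller height. At depth $\beta$ we find that
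\begin{gather}
b(\lambda)+b'(\Lambda)=b(\lambda+\bar\Lambda)\qquad\text{if $\lambda+\bar\Lambda-\beta$ is not admissible.}\label{rec}
\end{gather}
Here $b'(\Lambda)=b(\Lambda+\rho)-b(\rho)$ in the first run, and $b'=0$ in the second.

Fix $\lambda$ with $b(\lambda)\ne0$. By Lemma~\ref{cas}, $(\lambda-\beta)_i<0$ for a real $i$ in the support of $\beta$.

Suppose that the support contains another node $j\in I_\sigma$. Let $\Lambda$ be a large multiple of the $j$th fundamental weight. Then $\bar\Lambda_i=0$, so \eqref{rec} applies to both $\lambda$ and $\lambda+\bar\Lambda$. Since $(\bar\Lambda,\beta)$ is large, $b$ vanishes at $\lambda+\bar\Lambda$ and $\lambda+2\bar\Lambda$. The second application gives $b'(\Lambda)=0$, and the first then gives $b(\lambda)=0$.

Suppose $\beta=m\ba_i$ with $m\ge2$. Then $b$ vanishes at all weights whose $i$th coordinate is not $m$. Let $\Lambda$ be the $i$th fundamental weight, so $\bar\Lambda_i=L_i$. As $(\lambda+\bar\Lambda-\beta)_i=L_i-m\le0$, we get $b(\lambda)=-b'(\Lambda)$. In the second run this is zero. In the first it reads $b(\lambda)=-b(\Lambda+\rho)$. So $b(\Lambda+\rho)\neq0$, and the same equality for $\lambda=\Lambda+\rho$ gives a contradiction.

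Finally suppose $\beta=\ba_i$, so $\lambda_i=1$. The family used in \eqref{verma} is the hyperbola $s\xi=\mathrm{const}\cdot\epsilon$. Its limit contains the fibre once. So the coefficient of $e^{\lambda-\beta}$ in $A_\lambda$ is $-1$, as it is in $B_\lambda$.
\end{proof}

\subsection{From tuples to populations}

Let $\bm y\in\cY$ have weight $\nu$, and let $i$ be real. At infinity $dR$ behaves like $s^{\nu_i-1}ds$, so $\nu_i\ne0$. If $\nu_i>0$, then $\bm y$ is the unique member of least degree in its pencil, and the others have weight $\sr_i\nu$. If $\nu_i<0$, there is a unique member of smaller degree, and it has weight $\sr_i\nu$. Call the passage to it a \emph{descent}.

Every maximal sequence of descents ends at a tuple of admissible weight. If $\bm y$ has weight $w\nu$ with $\nu$ admissible, these sequences correspond to the reduced words of $w$. Call $\ell(w)$ the \emph{length} of $\bm y$.

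\begin{lem}\label{unique}
Each population contains exactly one tuple of admissible weight.
\end{lem}

\begin{proof}
We show by induction on the length $\ell$ that all maximal sequences of descents from $\bm y$ have the same end. That end is then constant along pencils, which proves the lemma.

Let $\bm y$ have weight $w\nu$. Given a reduced word $w=\sr_{i_\ell}\cdots\sr_{i_1}$ and $\bm y^0\in\cY_\nu$, consider all chains $\bm y^0,\dots,\bm y^\ell$ with $\bm y^k$ in the $i_k$th pencil of $\bm y^{k-1}$. Here polynomials are taken up to scalars, and the pencil depends continuously on the tuple. So the chains form a tower of projective lines, an irreducible projective variety. Let $T(\bm y^0)$ be the set of their ends $\bm y^\ell$.

The chains in which every step raises the degree are dense in the tower and are determined by their ends. So $\dim T(\bm y^0)=\ell$. As $\bm y^0$ runs over the finite set $\cY_\nu$, these ends run over $\cY_{w\nu}$. All other chains consist of tuples of length less than $\ell$. By induction, $\bm y^0$ is therefore the only tuple of admissible weight in $T(\bm y^0)$.

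Thus the sets $T(\bm y^0)$ are the irreducible components of the closure of $\cY_{w\nu}$, and each determines its $\bm y^0$ without reference to the word. Descent along the word takes $\bm y$ to $\bm y^0$ if and only if $\bm y\in T(\bm y^0)$. So the end does not depend on the word.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(i),~(ii)}]
Part (i) follows from Proposition~\ref{AB} and Lemma~\ref{unique}.

In bounded degree a population is a finite union of sets $T(\bm y^0)$, so it is closed. If it contains a solution of \eqref{be}, then each of its members is the end of a chain starting at that solution. A generic member of the pencil of a solution is a solution, as in the proof of Lemma~\ref{gen}. So chains of solutions are dense in each tower. This proves the first claim of (ii).

Now let $L_i=1$ for all $i$, and let $\bm y\in\cY$. Let $\Sigma$ be the set of marked points and roots of $\bm y$. Pass repeatedly to a generic member of the $i$th pencil, with $i$ running cyclically through $I_\sigma$. Outside $\Sigma$ the roots stay simple and those of adjacent colours stay distinct, because the pencils have no base points there.

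At a point of $\Sigma$ the orders of vanishing never increase. If some roots remain there, apply \eqref{euler} and Lemma~\ref{cas} to the corresponding factor of Lemma~\ref{fact}. They show that some $\varpi_i$ has a pole at that point, so generation in the orbit of $i$ lowers an order. Eventually no roots remain in $\Sigma$, and the tuple solves~\eqref{be}.
\end{proof}

\section{The case of an involution: reality and transversality}\label{s5}

In this section $M\le2$ and the $z_a$ are real. Then all our hyperplanes and their weights are real.

\subsection{The contravariant form}

Write $\Phi=-\sum_Hb_H\log\ell_H$ and $e_H=d\log\ell_H$. Let $F^p$ be the dual of the real span of the forms $e_{H_1}\wedge\dots\wedge e_{H_p}$. The contravariant form of \cite{SV} is
\begin{gather*}
S(\phi,\phi')=\sum_{H_1<\dots<H_p}b_{H_1}\cdots b_{H_p}\,\phi(e_{H_1}\wedge\dots\wedge e_{H_p})\,\phi'(e_{H_1}\wedge\dots\wedge e_{H_p}).
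\end{gather*}
The space $F^p$ is an orthogonal direct sum over the flats of codimension $p$. The summand of a flat is the tensor product of the top spaces of the irreducible factors of the arrangement at that flat \cite[Chapter~3]{OT}. The \emph{skew part} is the subspace on which $G$ acts by the sign of the underlying permutation.

For a central arrangement let $\partial$ be the odd derivation with $\partial e_H=1$. Let $d$ be its transpose, and let $\delta$ be the transpose of multiplication by $\sum b_He_H$. Then $d$ and $\delta$ are adjoint with respect to $S$, they commute with $G$, and
\begin{gather}
d\delta+\delta d=\sum_Hb_H .\label{lap}
\end{gather}
Moreover $d$ maps onto the top space, because $\partial e_H+e_H\partial=1$.

Consider the arrangement with $N=0$. A flat consists of a block of variables equal to zero, together with several free blocks. In a free block the variables are equal, up to signs if $M=2$. For variables of total colour $\gamma$, let $U_\gamma$ be the skew part of the top space. Let $\n_\gamma$ be the skew part of the sum over the flats consisting of a single free block. We take both modulo the radical of~$S$.

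A free block of $n$ variables has codimension $n-1$. So the sign rule makes skew elements antisymmetric in the free blocks. Hence, modulo its radical, the skew part of $F^{m-k}$ is
\begin{gather*}
C^k_\beta=\big(\textstyle\bigwedge^k\n\otimes U\big)_\beta ,
\end{gather*}
with the product form, up to a positive factor on each summand.

We use the following result of Schechtman and Varchenko \cite[Section~6]{SV}. For $M=1$, the skew part for a single free block is the component of weight $\gamma$ of the free Lie algebra on generators $f_i$, $i\in I$. This identification commutes with renaming the colours, and $S$ is a nonzero multiple of the contravariant form. So $\n_\gamma$ is the root space $\g_{-\gamma}$.

\begin{lem}\label{nil}
The space $\n_\gamma$ is positive definite. It is isomorphic to the component of weight $-\gamma$ of the fixed subalgebra $\n_-^\sigma$.
\end{lem}

\begin{proof}
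Let $M=1$, and let $\gamma$ be a positive root which is not simple. For the arrangement $t_j=t_l$, the scalar in \eqref{lap} is $q_\rho(\gamma)$, and it is positive by \cite[Section~11.6]{Kac}. For $x\in\n_\gamma$ we have $q_\rho(\gamma)S(x,x)=S(\delta x,\delta x)$, with $\delta x\in\bigwedge^2\n$. Positivity follows by induction on height.

Let $M=2$. A free block is a choice of a sign for each variable, up to a common change of signs. Replace a variable $t$ of colour $i$ with sign $-1$ by the variable $-t$ of colour $\sigma i$. This gives a free block for $M=1$, and the common change of signs acts as $\sigma$. So we obtain the $\sigma$-invariants of the previous space.
\end{proof}

\subsection{Positivity}

\begin{prop}\label{pos}
For admissible $\lambda$ and any $N$, the form $S$ is positive semidefinite on the skew part of $F^m$.
\end{prop}

\begin{proof}
The flats of codimension $m$ are the points whose coordinates are all marked. By the change of variables in Lemma~\ref{fact}, the skew part modulo its radical is an orthogonal sum of tensor products of spaces $U_\gamma$. So it is enough to prove that $U_\beta$ is positive definite.

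Put $D_\pm=\prod_\gamma(1\pm e^{-\gamma})^{\dim\n_\gamma}$ and $E=B_\lambda/D_-=\sum E_\beta e^{\lambda-\beta}$. Let $i$ be real. The algebra $\n_-^\sigma$ is the sum of the line of weight $-\ba_i$ and an integrable module over the $i$th copy of $\mathfrak{sl}_2$. (For $L_i=2$, note that $[f_i,f_{\bar\imath}]$ is anti-invariant.) So $D_\pm/(1\pm e^{-\ba_i})$ is $\sr_i$-invariant. These series, their inverses and $B_\lambda/(1-e^{-\ba_i})$ have finite $\ba_i$-strings. It follows that $\sr_iD_+=e^{\ba_i}D_+$ and $\sr_iE=e^{-\ba_i}E$.

Hence the set $\Pi=\operatorname{supp}D_++\operatorname{supp}E\subset\lambda-\bar Q_+$ is $W^\sigma$-invariant. Applying Lemma~\ref{cas} to a highest element of an orbit, we get
\begin{gather}
q_\lambda(\beta)\ge0\qquad\text{whenever }\lambda-\beta\in\Pi .\label{kos}
\end{gather}
Also $E_\beta=0$ if $\beta\neq0$ and $q_\lambda(\beta)\le0$. Indeed, otherwise the weight $\lambda-\beta-\ba_i\in\Pi$, with $i$ as in Lemma~\ref{cas}, would violate~\eqref{kos}.

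We prove by induction on height that $U_\beta$ is positive definite of dimension $E_\beta$. Let $\beta\neq0$. By induction and Lemma~\ref{nil}, the spaces $C^k_\beta$ with $k\ge1$ are positive definite. The scalar in \eqref{lap} is $q=q_\lambda(\beta)$.

If $q>0$, then $qS(x,x)=S(\delta x,\delta x)\ge0$ on $U_\beta=C_\beta^0$. The complex is acyclic, so its Euler characteristic vanishes. So does the coefficient of $e^{\lambda-\beta}$ in $D_-E=B_\lambda$. Hence $\dim U_\beta=E_\beta$.

If $q<0$, then $C^1_\beta=0$ by \eqref{kos} and induction. Hence $U_\beta=dC^1_\beta=0$.

If $q=0$, then \eqref{lap} and positivity give $d=0$ on $C^2_\beta$. So $\delta=0$ on $C^1_\beta$, and $S(dx,dx)=0$ for all $x\in C^1_\beta$. Again $U_\beta=0$.
\end{proof}

The next lemma uses the norm and orthogonality formulas of \cite{Va}, which we recall in the proof.

\begin{lem}\label{real}
Every ordinary nondegenerate critical point $\bm y$ of $\Phi$ is real. At such a point $\Disc\cdot\operatorname{Hess}\Phi>0$, where the Hessian determinant is taken in the coordinates of $\cC_\beta$.
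\end{lem}

\begin{proof}
For ordinary $\bm t$, let $\phi(\bm t)\in F^m\otimes\C$ send a form to its coefficient of $\bigwedge_jd\log t_j$ at $\bm t$. Then $\psi(\bm y)=\sum_{g\in G}\phi(g\bm t)$ is skew, and $\psi(\bar{\bm y})$ is the complex conjugate of $\psi(\bm y)$. By the Cauchy--Binet formula,
\begin{gather*}
S(\phi(\bm t),\phi(\bm t'))=\prod_jt_jt_j'\cdot\det\Big(\sum_Hb_H\frac{\partial_j\ell_H\,\partial_l\ell_H}{\ell_H(\bm t)\ell_H(\bm t')}\Big)_{j,l}.
\end{gather*}
For $\bm t=\bm t'$ the matrix is the Hessian matrix of $\Phi$. In general it sends $\bm t-\bm t'$ to $d\Phi(\bm t)-d\Phi(\bm t')$, so it is singular for distinct critical points.

Hence $S(\psi(\bm y),\psi(\bm y))$ is a positive multiple of $\prod_ip_i(0)^2\cdot\Disc\cdot\operatorname{Hess}\Phi$. In particular $\psi(\bm y)$ is not in the radical. By Proposition~\ref{pos}, $S(\psi(\bm y),\psi(\bar{\bm y}))>0$. Since $\bar{\bm y}$ is also critical, this forces $\bar{\bm y}=\bm y$ and gives the inequality.
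\end{proof}

\subsection{Multiplicity one}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(iii)}]
Let $\bm y^0\in\cY_\nu$, with $\nu$ admissible. For each $i\in I_\sigma$ add more than $2\deg y_i^0$ new marked points $w_{i,k}$, real and very large, each carrying the $i$th fundamental weight. Keep $\beta$ fixed. Up to a constant, this adds to $\Phi$ the function
\begin{gather*}
V^w=-\sum_{i,k}d_i\log y_i(w_{i,k}).
\end{gather*}
Consider the map $\Theta_w=\xi+dV^w\colon\Gamma_\beta\to\C^m$ near $(\bm y^0,0)$. As $w\to\infty$ it tends to the map $\xi$, which has an isolated zero at that point.

For fixed $\bm y$, the map $w\mapsto dV^w(\bm y)$ is a submersion. Indeed, if a tangent vector $(\dot y_i)$ annihilates the image of its differential, then $(\dot y_i/y_i)'$ vanishes at all the $w_{i,k}$, and so $\dot y_i=0$. Hence, for $w$ outside a proper algebraic subset, the zeros of $\Theta_w$ near $(\bm y^0,0)$ are simple and ordinary. By Lemma~\ref{real}, applied to $\Phi+V^w$, they are real. Letting $w\to\infty$, we see that $\bm y^0$ is real. Its population is therefore stable under conjugation.

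By Proposition~\ref{smooth} we can choose real local coordinates on $\Gamma_\beta$, and in them $d\bm y$ is $\Disc$ times a real unit times the coordinate volume form. So the Jacobian of $\Theta_w$ at each of its zeros is $\Disc\cdot\operatorname{Hess}(\Phi+V^w)$ times that unit. By Lemma~\ref{real} these Jacobians all have the same sign.

The sum of their reciprocals is a Grothendieck residue. It is given by an integral over a fixed small sphere around $(\bm y^0,0)$ \cite[Section~5.1]{GH}, so it stays bounded as $w\to\infty$. Since there is no cancellation, the Jacobians do not tend to zero. Hence the Jacobian of $\xi$ at $(\bm y^0,0)$ is nonzero, and the multiplicity is one.

By part (i), $\cY_\nu$ has exactly $n_\nu$ points for all real $z_a$. This cardinality is a constructible function of $(z_1,\dots,z_N)$, and the real points are Zariski dense. So it equals $n_\nu$ for generic complex $z_a$ as well.
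\end{proof}

\end{document}
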